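# Permutations biased by their records in all four directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouvel, Nicaud and Pivoteau found the permuton limit of a random permutation of size $n$ in which each left-to-right maximum has weight $\lambda n$. We give each of the four kinds of records its own linear weight. For all values of the four parameters, we determine the permuton limit and prove a large deviation principle. For a range of parameters that includes the original model, we also obtain the optimal rate of convergence and the limiting fluctuations. As applications, we prove Borga's conjecture on permutations with a prescribed number of records, and we find the limit shape and asymptotic number of almost square permutations with linearly many internal points, answering a question of Borga, Duchi and Slivken. The proofs rest on an exact representation of the model as a truncation of a larger uniform permutation.

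## 1. Introduction

We identify $\sigma\in S_n$ with its set of points $(x,\sigma(x))$. The directions NW, NE, SE, SW are numbered $c=1,2,3,4$, modulo 4. A point is a **$c$-record** if no other point lies in direction $c$ from it. Thus the 1-records are the left-to-right maxima. A point is **external** if it is a record in some direction, and **internal** otherwise.

A permuton $\gamma$ is a probability measure on $[0,1]^2$ with uniform marginals. Write $F_\gamma(x,y)=\gamma([0,x]\times[0,y])$. Weak convergence of permutons is convergence of $F_\gamma$ in the supremum norm $\|\cdot\|$. The permuton $\mu_\sigma$ spreads mass $1/n$ on each cell of the diagram of $\sigma$. Its distribution function $F_\sigma$ satisfies
$$nF_\sigma(i/n,j/n)=H_\sigma(i,j):=\#\{x\le i:\sigma(x)\le j\}.$$
Put $W=\max(0,x+y-1)$ and $M=\min(x,y)$. The **truncation** of a function $g$ on $[0,1]^2$ is
$$[g]=\max(W,\min(M,g)).$$

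### 1.1 Previous results

**Record-biased permutations** [1] have probability proportional to $\theta^{\#\{\text{1-records}\}}$. The main theorem of Bouvel, Nicaud and Pivoteau [2] says that, for $\theta=\lambda n$,
$$F_{\sigma_n}\longrightarrow \min\Big(x,\ \frac{y(x+\lambda)}{1+\lambda}\Big)\tag{1.1}$$
in probability, with exponentially small error probabilities. To my knowledge this is the strongest previous result on the shape of this model. A version with two adjacent directions appears in Gnedin [3].

**Borga's conjecture** [4, Conjecture 5.2.6], in the equivalent form given in [2, §5.2], concerns a uniform permutation with exactly $k$ left-to-right maxima, where $k/n\to\lambda\log(1+1/\lambda)$. It predicts the limit (1.1), and it is left open in [2].

**Almost square permutations** are permutations with a prescribed number of internal points. Borga and Slivken [5] found the permuton limit when there are none. Borga, Duchi and Slivken [6] found it for $o(n)$ internal points, and gave an asymptotic count for $o(\sqrt n)$ internal points. Their first open question asks for the limit when the number of internal points is comparable to, or larger than, the number of external points.

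### 1.2 New results

For $t\in[0,\infty)^4$ define
$$w_t(\sigma)=\prod_{z\in\sigma}\Big(1+\sum_{c:\ z\text{ is a }c\text{-record}}t_c\Big),\qquad Z_n(t)=\sum_{\sigma\in S_n}w_t(\sigma),\qquad \mathbb P_{n,t}=\frac{w_t}{Z_n(t)}.$$
The choice $t=(\theta-1,0,0,0)$ is the record-biased model.

Fix $\lambda\in[0,\infty)^4$, and put $\Lambda=1+\sum_c\lambda_c$ and $\varphi(s)=s\log s$. On the polytope $\mathcal P=\{d:0\le d_c\le\lambda_c,\ \sum_c d_c\le1\}$, let $d^*$ be the unique minimiser of the strictly convex function
$$J(d)=\sum_c\varphi(\lambda_c-d_c)+\sum_c\varphi(d_c+d_{c+1})+\varphi\Big(1-\sum_c d_c\Big).$$
The limit shape will be $F^\lambda=[g_{d^*}]$, where
$$g_d(x,y)=xy+d_1(1-x)y-d_2xy+d_3x(1-y)-d_4(1-x)(1-y).$$

Put
$$d^0_c=\frac{\lambda_c+\lambda_c\lambda_{c+2}-\lambda_{c-1}\lambda_{c+1}}{\Lambda}.$$
Call $\lambda$ **regular** if $\lambda_1\lambda_3=\lambda_2\lambda_4=0$, or if $d^0_c>0$ for all $c$. The one-direction model is regular, and so is the model with four equal parameters.

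To state the rate function, set $u=(x+\lambda_1+\lambda_4)/\Lambda$ and $v=(y+\lambda_3+\lambda_4)/\Lambda$. For a permuton $\gamma$ define
$$T_\gamma(x,y)=\Lambda F_\gamma(u,v)-\lambda_4,\qquad (x,y)\in[0,1]^2,$$
and let
$$\mathcal E=\{\gamma:\ T_\gamma(x,x)\le x\text{ and }T_\gamma(x,1-x)\ge0\text{ for all }x\in[0,1]\}.$$
Let $h(\gamma)\in[0,\infty]$ be the relative entropy of $\gamma$ with respect to Lebesgue measure.

**Theorem 1.** Let $\lambda\in[0,\infty)^4$. Let $t_c=\lambda_cn+O(1)$ be nonnegative reals, with $t_c=0$ whenever $\lambda_c=0$. Let $\sigma_n$ have law $\mathbb P_{n,t}$.

**(a) Limit shape.** $F^\lambda$ is the distribution function of a permuton. For each $\varepsilon>0$, the probability that $\|F_{\sigma_n}-F^\lambda\|\ge\varepsilon$ decays exponentially in $n$. If all $d_c^0\ge0$, then $d^*=d^0$.

**(b) Large deviations.** $F_{\sigma_n}$ satisfies a large deviation principle in $C([0,1]^2)$, with speed $n$ and good rate function
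$$I(F)=\Lambda\Big(\inf\{h(\gamma):\gamma\in\mathcal E,\ [T_\gamma]=F\}-\min_{\mathcal E}h\Big).$$

**(c) Rate and fluctuations.** Suppose $\lambda$ is regular. There is a constant $C$ such that, for all $n$ and $s>0$,
$$\mathbb P\big(\|F_{\sigma_n}-F^\lambda\|>s/\sqrt n\big)\le Ce^{-s^2/C}.\tag{1.2}$$
Let $B$ be the continuous centred Gaussian field with covariance $(u\wedge u'-uu')(v\wedge v'-vv')$, and put $\Xi(x,y)=\sqrt\Lambda\,B(u,v)$. On a suitable probability space there are random functions $\Xi_n$, converging in law to $\Xi$ in $C([0,1]^2)$, such that
$$\sqrt n\,\big\|F_{\sigma_n}-[g_{d^0}+n^{-1/2}\Xi_n]\big\|\to0\quad\text{in probability}.\tag{1.3}$$

By (1.3), the finite-dimensional distributions of $\sqrt n(F_{\sigma_n}-F^\lambda)$ converge on the open square. The limit equals $\Xi$ where $W<g_{d^0}<M$. It equals $\min(\Xi,0)$ where $g_{d^0}=M$, equals $\max(\Xi,0)$ where $g_{d^0}=W$, and vanishes elsewhere. The first region contains $(\frac12,\frac12)$, so the rate $n^{-1/2}$ is optimal.

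For the parameters $(\lambda,0,0,0)$ we have $g_{d^0}=y(x+\lambda)/(1+\lambda)$. Part (a) then recovers (1.1), and parts (b) and (c) strengthen it.

Next, let $\mathcal A_{n,k}$ be the set of permutations of size $n$ with exactly $k$ external points.

**Theorem 2.** Fix $\eta>0$ and let $\eta n\le k\le(1-\eta)n$. Define $\kappa>0$ and $\beta>0$ by
$$\kappa\log(1+1/\kappa)=\frac kn,\qquad \beta=\frac kn-\frac{\kappa}{1+\kappa}.$$
In (a) and (b), $C$ depends only on $\eta$.

**(a)** If $\sigma$ is uniform among the permutations of size $n$ with exactly $k$ left-to-right maxima, then
$$\mathbb P\big(\|F_\sigma-F\|>s/\sqrt n\big)\le C\sqrt n\,e^{-s^2/C},\qquad F=\min\Big(x,\frac{y(x+\kappa)}{1+\kappa}\Big).\tag{1.4}$$
In particular, Borga's conjecture holds.

**(b)** If $\sigma$ is uniform in $\mathcal A_{n,k}$, the same bound holds with
$$F=\Big[xy-\frac{\kappa}{1+\kappa}\big(x-\tfrac12\big)\big(y-\tfrac12\big)\Big].$$
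Moreover, uniformly in $k$ as $n\to\infty$,
$$|\mathcal A_{n,k}|\sim\frac1{64}\sqrt{\frac\kappa\beta}\,\Big(\frac{\kappa}{1+\kappa}\Big)^3\Big(\frac4{\kappa n}\Big)^k\,\frac{\Gamma((1+\kappa)n)}{\Gamma(\kappa n)}.\tag{1.5}$$

**(c)** If instead $4\le k=o(n)$, a uniform element of $\mathcal A_{n,k}$ converges in probability to the Lebesgue permuton.

Parts (b) and (c) answer the question of [6]. The permuton in (b) has density $1/(1+\kappa)$ on the region
$$\big(\min(x,1-x)+\tfrac\kappa2\big)\big(\min(y,1-y)+\tfrac\kappa2\big)>\tfrac{\kappa(1+\kappa)}4 .$$
Its remaining mass lies on the four hyperbolic arcs bounding this region. It tends to Lebesgue measure as $\kappa\to0$, and to the inscribed square of [6] as $\kappa\to\infty$.

For non-regular $\lambda$, I do not determine the fluctuations or the optimal rate.

### 1.3 Standard results used

The space of permutons is compact, and each permuton is a limit of permutations of any prescribed sizes tending to infinity [7]. In (T1)–(T3), $\omega$ is uniform in $S_N$.

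**(T1)** $\mathbb P(\|F_\omega-xy\|>s/\sqrt N)\le Ce^{-s^2/C}$ for an absolute constant $C$. Indeed, realise $\omega$ as the pattern of $N$ independent uniform points, and let $D$ be the supremum distance of their empirical distribution function from $xy$. Then $\|F_\omega-xy\|\le3D$, and Kiefer [8] proved this tail bound for $D$.

**(T2)** $\sqrt N(F_\omega-xy)$ converges in law to $B$ in $C([0,1]^2)$. This is the empirical copula theorem for independent coordinates [9].

**(T3)** $\mu_\omega$ satisfies a large deviation principle with speed $N$ and rate function $h$ [10, 11]. The function $h$ is convex and lower semicontinuous.

**(T4)** If $S$ is a sum of independent Bernoulli variables with variance $V\to\infty$, then, uniformly in the integer $j$,
$$\mathbb P(S=j)=(2\pi V)^{-1/2}\big(e^{-(j-\mathbb ES)^2/(2V)}+o(1)\big).$$
See [12].

## 2. An exact representation

In this section the $t_c$ are nonnegative integers and $N=n+\sum_ct_c$. The **$(n,t)$-board** is the $N\times N$ board with
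$$\text{columns }1-t_1-t_4,\dots,n+t_2+t_3,\qquad\text{rows }1-t_3-t_4,\dots,n+t_1+t_2.$$
Rows and columns numbered $1,\dots,n$ are *central*. The others form the top, right, bottom and left *strips*. The strip between corners $c$ and $c+1$ has $t_c+t_{c+1}$ lines. The board splits into nine *blocks*: four corner blocks, four edge blocks and the central block.

A *lattice point* is an element $(i,j)$ of $\{0,\dots,n\}^2$. Its quadrants $1,2,3,4$ are
$$\{x\le i,\,y>j\},\quad\{x>i,\,y>j\},\quad\{x>i,\,y\le j\},\quad\{x\le i,\,y\le j\}.$$
Let $Q_c^P(i,j)$ be the number of points of a set $P$ in quadrant $c$. The symmetries of the square act on these objects by permuting the directions, and we use this freely.

For a permutation $\omega$ of the board, put $G=G_\omega=Q_4^\omega-t_4$. Counting rows and columns gives
$$Q_1^\omega-t_1=i-G,\quad Q_2^\omega-t_2=n-i-j+G,\quad Q_3^\omega-t_3=j-G,\quad Q^\omega_4-t_4=G.\tag{2.1}$$
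For $\sigma\in S_n$, the counts $Q_c^\sigma$ are the same right-hand sides with $H_\sigma$ in place of $G$. Define
$$E=\{\omega:\ G(i,i)\le i\text{ and }G(i,n-i)\ge0\text{ for }0\le i\le n\},\qquad K=\prod_c\frac{(t_c+t_{c+1})!}{t_c!}.$$

**Theorem 3.** For each $\omega\in E$ there is a permutation $\Phi(\omega)\in S_n$ with
$$H_{\Phi(\omega)}(i,j)=\max\big(0,\ i+j-n,\ \min(i,j,G_\omega(i,j))\big).\tag{2.2}$$
Each $\sigma\in S_n$ has exactly $Kw_t(\sigma)$ preimages in $E$. Consequently $Z_n(t)=|E|/K$, and $\Phi$ maps the uniform law on $E$ to $\mathbb P_{n,t}$.

For example, take $n=3$ and $t=(1,0,1,0)$. The six weights are $27,12,12,8,8,4$, and $E$ consists of the $71$ indecomposable permutations of size 5.

When only $t_1$ is nonzero, $E$ contains every permutation and $\Phi$ amounts to $t_1$ passes of bubble sort. That case restates the classical action of bubble sort on inversion tables [13, §5.2.2]. Defant [14] describes bubble sort through height functions and computes the resulting permutons. Theorem 3 treats the four directions simultaneously.

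Call quadrant $c$ at a lattice point **deficient** if $Q_c^\omega<t_c$.

**Lemma 4.** We have $\omega\in E$ if and only if at most one quadrant is deficient at each lattice point.

*Proof.* Quadrants $c$ and $c+1$ together cover a strip containing $t_c+t_{c+1}$ points, so they are never both deficient. By (2.1), quadrants 1 and 3 are both deficient exactly when $G(i,j)>\max(i,j)$. Since $G$ is nondecreasing in each variable, this happens somewhere if and only if $G(i,i)>i$ for some $i$. By reflection, quadrants 2 and 4 are both deficient somewhere if and only if $G(i,n-i)<0$ for some $i$. ∎

A **1-cap** is a set $P$ of $t_1+r$ points ($r\ge0$), in distinct rows and columns, with the following properties:

- It occupies $t_1$ columns of the left strip and $r$ central columns $x_1<\dots<x_r$.
- It occupies $t_1$ rows of the top strip and $r$ central rows $y_1<\dots<y_r$.
- If $(x_a,y_b)\in P$, then $a<b$.

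Its **chain** is $R=\{(x_a,y_a):1\le a\le r\}$. We define $c$-caps and their chains by reflection.

On prescribed rows and columns there are exactly $t_c!\,t_c^{\,r}$ $c$-caps, with $0^0=1$. This is the usual count of rook placements on a Ferrers board. For $c=1$, fill the columns $x_r,\dots,x_1$ in that order. Each has $t_1$ available rows, and the left columns can then be filled in $t_1!$ ways.

**Lemma 5.** Let $P$ be a $c$-cap with chain $R$, and let $D=(t_c-Q_c^P)_+$. At every lattice point, $Q_c^P+D=t_c+Q_c^R$. Moreover, $D>0$ if and only if quadrant $c+2$ contains a point of $R$.

*Proof.* Take $c=1$. Let $p=\#\{a:x_a\le i\}$ and $q=\#\{b:y_b\le j\}$. Then $Q_1^R=(p-q)_+$ and $Q_3^R=(q-p)_+$. Counting rows and columns gives
$$Q_1^P-Q_3^P=t_1+p-q.\tag{2.3}$$
A point of $P$ in quadrant 3 has the form $(x_a,y_b)$ with $p<a<b\le q$. Hence $Q_3^P\le(q-p-1)_+$. If $p\ge q$, this gives $Q_1^P=t_1+Q_1^R$ and $D=0$. If $p<q$, it gives $Q_1^P\le t_1-1$, while $Q_1^R=0$. Both assertions follow. ∎

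A **decomposition** of $\omega$ is a partition $P_0,P_1,\dots,P_4$ of its points such that $P_0$ lies in the central block and each $P_c$, for $1\le c\le4$, is a $c$-cap. Write $R_c$ for the chain of $P_c$, and $D_c=(t_c-Q_c^{P_c})_+$. The **core** of the decomposition is the permutation
$$\sigma=P_0\cup R_1\cup\dots\cup R_4\in S_n.$$
The decomposition is **proper** if each $R_c$ consists of $c$-records of $\sigma$.

Every decomposition satisfies
$$H_\sigma=G_\omega-D_1+D_2-D_3+D_4.\tag{2.4}$$
To see this, replace $P_c$ by $R_c$ together with $t_c$ points on the non-central rows and columns of $P_c$. These $t_c$ points lie in corner block $c$. By Lemma 5 the replacement increases $Q_c$ by $D_c$, so by (2.1) it changes $G$ by $(-1)^cD_c$. After all four replacements, $G$ equals $H_\sigma$.

### Proof of Theorem 3

**Step 1: each $\sigma$ is the core of exactly $Kw_t(\sigma)$ pairs consisting of a permutation of the board and a proper decomposition of it.**

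Such a pair is specified by three successive choices.

1. Label each point of $\sigma$ by $0$ or by a direction in which it is a record. Let $r_c$ points receive label $c$. They form $R_c$.
2. Divide the lines of each strip between its two corners, in $\prod_c\binom{t_c+t_{c+1}}{t_c}$ ways.
3. Choose the four caps on the rows and columns now assigned to them, in $\prod_ct_c!\,t_c^{r_c}$ ways.

The last two factors multiply to $K\prod_ct_c^{r_c}$. Summing over the labellings gives $Kw_t(\sigma)$.

**Step 2: if $\omega$ has a proper decomposition, then $\omega\in E$, the core satisfies (2.2), and the proper decomposition is unique.**

Fix a lattice point. If $D_c>0$, Lemma 5 places a $c$-record of $\sigma$ in quadrant $c+2$. Therefore $Q_c^\sigma=0<Q_{c+2}^\sigma$, and so $D_c$ and $D_{c+2}$ cannot both be positive.

If $D_1$ and $D_2$ were both positive, a left-to-right maximum would lie strictly to the right of a right-to-left maximum. Each would then be higher than the other, which is impossible. By symmetry, at most one $D_c$ is positive. Since $D_c=0$ implies $Q_c^\omega\ge t_c$, Lemma 4 gives $\omega\in E$.

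If all $D_c$ vanish, then $H_\sigma=G$ by (2.4), and (2.2) holds. If $D_1>0$, then $Q_1^\sigma=0$ gives $H_\sigma=i=\min(i,j)$, and (2.4) gives $G>H_\sigma$. So (2.2) holds again. The other directions are symmetric.

Thus $\omega$ determines $\sigma$. It also determines the labels. A point $(x,y)\in\sigma$ with label 0 belongs to $\omega$. If its label is 1, the point of $\omega$ in column $x$ is strictly above it and the point of $\omega$ in row $y$ is strictly to its left. Labels 2, 3 and 4 give the three other combinations of sides. Finally, $P_c$ consists of the points of $\omega$ in corner block $c$ and those sharing a row or column with a point of $R_c$.

**Step 3: each $\omega\in E$ has a proper decomposition.**

Call quadrant $c$ of a lattice point **light** if it contains at most $t_c$ points of $\omega$. Let $P_c$ be the set of points of $\omega$ lying in some light quadrant of direction $c$. Let $P_0$ be the set of remaining points.

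*(i) The corner blocks are light.* At $(0,n)$ we have $Q_1^\omega+Q_2^\omega=t_1+t_2$ and $Q_1^\omega+Q_4^\omega=t_1+t_4$. If $Q_1^\omega>t_1$, two quadrants would be deficient, contrary to Lemma 4.

*(ii) The sets $P_c$ are disjoint.* Suppose $z$ lies in light quadrants of directions 1 and 2. These quadrants cover the top strip and both contain $z$. Their counts therefore sum to at least $t_1+t_2+1$, a contradiction.

Suppose instead that $z=(x,y)$ lies in light quadrants of directions 1 and 3. Then $z$ is central. Quadrants 1 and 3 of the lattice point $(x,y)$ are contained in these light quadrants and omit $z$. Both are therefore deficient, contrary to Lemma 4.

*(iii) Each $P_c$ is a cap.* By (i), $Q_1^\omega(i,n)$ is at most $t_1$ at $i=0$ and at least $t_1$ at $i=n$. Its increments are 0 or 1. So for some $i$ we have $Q_1^\omega(i,n)=t_1$ and $Q_2^\omega(i,n)=t_2$. By (ii), the top strip consists of exactly $t_1$ points of $P_1$ and $t_2$ points of $P_2$. The other strips are split in the same way. Hence $P_0$ is central, and each $P_c$ occupies the required numbers of non-central lines.

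Let $(x_a,y_b)$ be a central point of $P_1$, with the central columns and rows of $P_1$ indexed increasingly. As in (ii), $Q_1^\omega(x_a,y_b)\le t_1-1$. The identity (2.3) uses only the occupied rows and columns, and it gives $t_1+a-b\le t_1-1$. Thus $a<b$.

*(iv) We have $D_c=(t_c-Q_c^\omega)_+$.* For a light quadrant, $Q_c^{P_c}=Q_c^\omega$. If the quadrant is not light, shrink it one line at a time to the corner block. By (i), some intermediate quadrant contains exactly $t_c$ points. These points lie in $P_c$, so $D_c=0$.

*(v) The decomposition is proper.* Let $(x,y)\in R_1$. At the lattice point $(x-1,y)$, Lemma 5 gives $D_1>0$. By (iv) and Lemma 4, the other $D_c$ vanish there. Then (2.1), (2.4) and (iv) give
$$Q_1^\sigma(x-1,y)=Q_1^\omega(x-1,y)-t_1+D_1=0.$$
So $(x,y)$ is a 1-record of $\sigma$. The other directions are symmetric.

By Steps 2 and 3, the pairs counted in Step 1 are in bijection with $E$, and the core is given by (2.2). ∎

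## 3. Limit shape and large deviations

We now prove Theorem 1(a) and (b). Put $\bar t_c=\lceil t_c\rceil$. Each nonzero $t_c$ has order $n$, so
$$1\le w_{\bar t}/w_t\le(1+C/n)^n\le e^C.\tag{3.1}$$
Thus $\mathbb P_{n,t}$ and $\mathbb P_{n,\bar t}$ agree up to bounded factors. For parts (a), (b) and the bound (1.2), we may therefore assume that $t$ is integral.

Let $\omega$ be uniform on the $(n,t)$-board, viewed as an element of $S_N$. Distribution functions of permutons are 1-Lipschitz in each variable, and truncation is 1-Lipschitz. Hence, uniformly in $\omega$,
$$\frac{G_\omega(i,j)}n=T_{\mu_\omega}\Big(\frac in,\frac jn\Big)+O\Big(\frac1n\Big),\qquad \big\|F_{\Phi(\omega)}-[T_{\mu_\omega}]\big\|=O\Big(\frac1n\Big),\tag{3.2}$$
where the second estimate is for $\omega\in E$.

Divide the unit square into nine blocks with the limiting proportions of the board. For $d\in\mathcal P$, let $\gamma_d$ be the permuton that is uniform on each block and has the following masses:

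- $(\lambda_c-d_c)/\Lambda$ on corner block $c$;
- $(d_c+d_{c+1})/\Lambda$ on the edge block between corners $c$ and $c+1$;
- $(1-\sum_cd_c)/\Lambda$ on the central block.

**Lemma 6.** For $d\in\mathcal P$ we have $T_{\gamma_d}=g_d$ and $\gamma_d\in\mathcal E$. The unique minimiser of $h$ on $\mathcal E$ is $\gamma_{d^*}$. If all $d_c^0\ge0$, then $d^*=d^0$ and $\gamma_{d^*}$ is Lebesgue measure.

*Proof.* For any permuton $\gamma$, write its corner masses as $(\lambda_c-d_c)/\Lambda$ with $d\in\mathbb R^4$. The marginals force its other block masses to be those listed above. At the points $(0,0)$, $(1,1)$, $(0,1)$, $(1,0)$, the function $T_\gamma$ takes the values
$$-d_4,\qquad1-d_2,\qquad d_1,\qquad d_3.$$
So $\gamma\in\mathcal E$ implies $d\in\mathcal P$.

For $d\in\mathcal P$, the function $T_{\gamma_d}$ is bilinear with these corner values, so it equals $g_d$. Its $xy$-coefficient is $1-\sum_c d_c\ge0$. Therefore $g_d(x,x)-x$ is convex and nonpositive at both endpoints, while $g_d(x,1-x)$ is concave and nonnegative at both endpoints. This proves $\gamma_d\in\mathcal E$.

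If $\gamma\in\mathcal E$ has parameter $d$, Jensen's inequality on each block gives $h(\gamma)\ge h(\gamma_d)$, with equality only for $\gamma=\gamma_d$. The sum of $\gamma_d(A)\log|A|$ over the blocks $A$ is fixed by the marginals. So $h(\gamma_d)=J(d)/\Lambda+\text{const}$, which identifies the minimiser.

Finally, Lebesgue measure has parameter
$$d_c=\lambda_c-\frac{(\lambda_c+\lambda_{c-1})(\lambda_c+\lambda_{c+1})}\Lambda=d_c^0.$$
If these numbers are nonnegative, Lebesgue measure lies in $\mathcal E$ and has $h=0$. ∎

The set $\mathcal E$ can have empty interior, so (T3) alone does not give the lower bound below.

**Lemma 7.** For every closed set $V$ and every open set $U$ of permutons,
$$\limsup\frac1N\log\mathbb P(\omega\in E,\ \mu_\omega\in V)\le-\inf_{V\cap\mathcal E}h,$$
$$\liminf\frac1N\log\mathbb P(\omega\in E,\ \mu_\omega\in U)\ge-\inf_{U\cap\mathcal E}h.$$

*Proof.* Let $\mathcal E_\delta$ be the closed set obtained by relaxing the inequalities defining $\mathcal E$ by $\delta$. By (3.2), $\omega\in E$ implies $\mu_\omega\in\mathcal E_\delta$ for large $n$. Apply (T3) to $V\cap\mathcal E_\delta$ and let $\delta\downarrow0$. Compactness and lower semicontinuity give the upper bound.

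For the lower bound, take $\gamma\in U\cap\mathcal E$ with $h(\gamma)<\infty$. Both $\mathcal E$ and $h$ are convex. By mixing $\gamma$ with an arbitrarily small multiple of $\gamma_0$, we may assume that its central block has positive mass. Fix a small $\varepsilon>0$ and put
$$m=\lfloor\varepsilon n/4\rfloor,\quad n'=n-4m,\quad t_c'=\lfloor(1-\varepsilon)t_c\rfloor,\quad N'=n'+\sum_c t'_c.$$

*Permutations of a smaller board.* Choose permutations $\tau$ of the $(n',t')$-boards converging to $\gamma$. Since $\gamma\in\mathcal E$, corner block $c$ contains at most $t_c'+o(n)$ points of $\tau$. Exchanging the rows of a corner point and a central point moves both points into edge blocks. After $o(n)$ such exchanges, we may assume that every corner block $c$ contains at most $t_c'$ points.

Fix a grid on the unit square that refines the nine blocks and has mesh at most $\delta=\varepsilon/(10\Lambda)$. Take grids on the boards that converge to it and refine their nine blocks. Let $\mathcal T$ be the set of permutations with the same cell counts $n_{ab}$ as $\tau$. If the cells have widths $p_a$ and heights $q_b$, then
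$$|\mathcal T|=\frac{\prod_a p_a!\prod_b q_b!}{\prod_{a,b} n_{ab}!}.$$
Stirling's formula and Jensen's inequality give
$$\frac1{N'}\log\frac{|\mathcal T|}{N'!}\longrightarrow-\sum_{\text{cells }A}\gamma(A)\log\frac{\gamma(A)}{|A|}\ \ge\ -h(\gamma).$$
Every $\tau'\in\mathcal T$ satisfies $\|F_{\tau'}-F_\gamma\|\le2\delta+o(1)$. So, for large $n$,
$$Q_1^{\tau'}(i,i)\ge t_1'-m,\qquad Q_4^{\tau'}(i,n'-i)\ge t_4'-m\qquad(0\le i\le n').\tag{3.3}$$

*Enlarging the board.* Insert $2m$ new columns at each end of the central range, and likewise $2m$ new rows at each end. Put $m$ new points in each of the four squares where these lines cross. For each $c$, also insert new non-central rows and columns carrying $t_c-t_c'$ points in corner block $c$.

Fix the rows and columns allotted to these eight groups of points. By the multinomial theorem, the number of ways to place the points is
$$m!^4\prod_c(t_c-t_c')!\ \ge\ (N-N')!\,8^{-(N-N')}.$$

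Every resulting permutation $\omega$ belongs to $E$. Indeed, if $2m\le i\le n-2m$, then (3.3) gives
$$Q_1^\omega(i,i)-t_1=Q_1^{\tau'}(i-2m,i-2m)-t_1'+m\ge0.$$
If $i<2m$, the bound on the corner blocks gives
$$Q_1^\omega(i,i)-t_1\ge Q_1^{\tau'}(0,0)-t_1'=t_4'-Q_4^{\tau'}(0,0)\ge0.$$
The case $i>n-2m$ and the antidiagonal condition are symmetric.

Also $\|F_\omega-F_\gamma\|\le C\varepsilon+o(1)$, so $\mu_\omega\in U$ when $\varepsilon$ is small and $n$ is large. Hence
$$\mathbb P(\omega\in E,\ \mu_\omega\in U)\ge\binom N{N'}^{-1}8^{-(N-N')}e^{-N'h(\gamma)-o(N)}.$$
Let $n\to\infty$ and then $\varepsilon\to0$. ∎

**Proof of Theorem 1(a), (b).** By Lemma 7, the law of $\mu_\omega$ conditioned on $E$ satisfies a large deviation principle with speed $n$. Its rate function is $\Lambda(h-\min_{\mathcal E}h)$ on $\mathcal E$ and $+\infty$ elsewhere.

The map $\gamma\mapsto[T_\gamma]$ is continuous. Theorem 3, the uniform estimate (3.2) and the contraction principle now give (b).

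By Lemma 6, the good rate function $I$ vanishes only at $F^\lambda$. This gives the exponential decay in (a). As a uniform limit of distribution functions of permutons, $F^\lambda$ is itself one. The last assertion of (a) is part of Lemma 6. ∎

## 4. Optimal rate and fluctuations

We prove Theorem 1(c). Let $\lambda$ be regular, and first let $t$ be integral.

If $\lambda_1\lambda_3=\lambda_2\lambda_4=0$, then each pair of opposite directions contains one with $t_c=0$. That quadrant is never deficient, so $\mathbb P(E)=1$. In this case $d_c^0=\lambda_c/\Lambda\ge0$.

Otherwise $\delta=\min_cd_c^0$ is positive. The convexity argument of Lemma 6 gives $g_{d^0}(x,x)\le x-\delta$ and $g_{d^0}(x,1-x)\ge\delta$. By (T1) and (3.2),
$$\mathbb P\big(G(i,i)\ge i\text{ or }G(i,n-i)\le0\text{ for some }i\big)\le Ce^{-n/C}.\tag{4.1}$$

In both cases $\mathbb P(E)\to1$, and $\gamma_{d^0}$ is Lebesgue measure. Define
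$$\Xi_n=\sqrt n\,(T_{\mu_\omega}-g_{d^0})=\Lambda\sqrt n\,\big(F_\omega(u,v)-uv\big).$$
By (T1), $\|\Xi_n\|$ has a sub-Gaussian tail. By (T2), $\Xi_n$ converges in law to $\Xi$. Both facts remain true after conditioning on $E$. Theorem 3 and (3.2) then give (1.2) and (1.3).

The bound (1.2) extends to real $t$ by (3.1). To extend (1.3), it suffices to show that the total variation distance between $\mathbb P_{n,t}$ and $\mathbb P_{n,\bar t}$ tends to zero.

For each $c$ with $\lambda_c>0$, let $U_c(\sigma)$ be the value of $\partial_{t_c}\log w_t(\sigma)$ at $t=\bar t$. Then $0\le U_c\le C$, and the second derivatives of $\log w_t$ in these coordinates are $O(1/n)$. So, for bounded vectors $s$ supported on these coordinates,
$$w_{\bar t+s}/w_{\bar t}=\exp\Big(\sum_cs_cU_c+O(1/n)\Big)\quad\text{uniformly on }S_n.\tag{4.2}$$
By Theorem 3 and $\mathbb P(E)\to1$, the estimate $Z_n\sim N!/K$ holds at $\bar t$ and at $\bar t\pm e_c$, where $e_c$ is the $c$-th unit vector. Every factorial in $N!/K$ that involves $t_c$ has an argument tending to infinity. Taking expectations under $\mathbb P_{n,\bar t}$, we obtain
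$$\mathbb Ee^{U_c}\;\mathbb Ee^{-U_c}\sim\frac{Z_n(\bar t+e_c)\,Z_n(\bar t-e_c)}{Z_n(\bar t)^2}\longrightarrow1.$$
If $U_c'$ is an independent copy of $U_c$, the left side equals $\mathbb E\cosh(U_c-U_c')$, which is at least $1+\operatorname{Var}U_c$. Hence $\operatorname{Var}U_c\to0$. By (4.2) with $s=t-\bar t$, the bounded density $d\mathbb P_{n,t}/d\mathbb P_{n,\bar t}$ tends to 1 in probability, and therefore in $L^1$. ∎

## 5. A prescribed number of records

The map $\kappa\mapsto\kappa\log(1+1/\kappa)$ is an increasing bijection from $(0,\infty)$ to $(0,1)$. In Theorem 2(a) and (b), $\kappa$ therefore stays in a compact subset of $(0,\infty)$. The estimates (3.2), (4.1) and (1.2) are uniform for the parameters used below. With $p(s)=\kappa/(\kappa+s)$, we have
$$\int_0^1p=\frac kn,\qquad\int_0^1p(1-p)=\beta.\tag{5.1}$$

### Proof of Theorem 2(a)

Take $t=(\lfloor\kappa n\rfloor,0,0,0)$. Under $\mathbb P_{n,t}$, the ranks of $\sigma(i)$ among $\sigma(1),\dots,\sigma(i)$ are independent, because the weight factorises over them. Position $i$ holds a 1-record with probability $(t_1+1)/(t_1+i)$.

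By (5.1), the number of 1-records has mean $k+O(1)$ and variance $\beta n+O(1)$. By (T4), it equals $k$ with probability at least $1/(C\sqrt n)$. Conditioned on this event, $\sigma$ is uniform among the permutations with $k$ left-to-right maxima. So (1.2) implies (1.4). ∎

### Proof of Theorem 2(b)

Let all four parameters equal the integer $t=\lfloor\kappa n/4\rfloor$. Then $\lambda_c=\kappa/4$ and $d_c^0=\kappa/(4(1+\kappa))>0$. So $\lambda$ is regular, and $F^\lambda$ is the function $F$ of Theorem 2(b).

**Lemma 8.** $\mathbb P_{n,t}(\mathcal A_{n,k})\sim(2\pi\beta n)^{-1/2}$.

*Proof.* Let $\omega$ be uniform on the board. For $1\le x\le n$, let $q_c(x)$ be the number of points of $\omega$ lying in direction $c$ from its point in column $x$. Put
$$X=\#\{1\le x\le n:\min_cq_c(x)\le t\}.$$

*On $E$, the permutation $\sigma=\Phi(\omega)$ has exactly $X$ external points.* By (2.1) and (2.2), all four $Q_c^\sigma$ are positive at a lattice point if and only if all four $Q_c^\omega$ exceed $t$ there. Call such a lattice point *free*. At a free lattice point, $H_\sigma=G$.

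A point $(x,y)$ of $\sigma$ is internal exactly when the four lattice points of $\{x-1,x\}\times\{y-1,y\}$ are free. A point of $\omega$ has more than $t$ points in every direction exactly when it is central and these four lattice points are free. When they are free, $(x,y)\in\sigma$ is equivalent to $(x,y)\in\omega$, since membership is read from the mixed second difference of $H_\sigma=G$. This proves the claim.

By (4.1), it now suffices to estimate $\mathbb P(X=k)$.

*Splitting $X$.* Let $\ell=\lfloor n/2-n^{2/3}\rfloor$ and define
$$X_L=\#\{1\le x\le\ell:\min(q_1,q_4)\le t\},\qquad X_R=\#\{n-\ell<x\le n:\min(q_2,q_3)\le t\},$$
$$Y=\#\{\ell<x\le n-\ell:\min_cq_c\le t\}.$$
Let $\mathcal G$ be the event $\|F_\omega-xy\|\le n^{-2/5}$. By (T1), it fails with probability at most $Ce^{-n^{1/5}/C}$.

Suppose the point in column $x$ has $b$ rows above it. On $\mathcal G$,
$$q_1=\frac{(2t+x)b}{N}+O(n^{3/5}),\qquad q_2=\frac{(2t+n-x)b}{N}+O(n^{3/5}).\tag{5.2}$$
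The same formulas hold for $q_4$ and $q_3$, with the number of rows below the point in place of $b$.

If $x\le\ell$ and $q_1>t$, then $b>t$, and (5.2) gives $q_2>q_1$ for large $n$. Likewise $q_4>t$ implies $q_3>t$. The columns $x>n-\ell$ are symmetric. Hence $X=X_L+X_R+Y$ on $\mathcal G$.

The variable $X_L$ depends only on the relative order of the points in the columns up to $\ell$, including the left strip. Similarly, $X_R$ depends only on the relative order of the points in the columns beyond $n-\ell$. Reordering either group does not change $Y$. So $X_L$, $X_R$ and $Y$ are independent.

*The outer columns.* The variables $q_1(x)$ are independent and uniform on $\{0,\dots,2t+x-1\}$, and $q_1+q_4=2t+x-1$. Thus $S=X_L+X_R$ is a sum of independent Bernoulli variables, two with parameter $\min(1,(2t+2)/(2t+x))$ for each $1\le x\le\ell$. Using (5.1), we get $\operatorname{Var}S\sim\beta n$ and
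$$\mathbb ES=\kappa n\log\Big(1+\frac{2\ell}{\kappa n}\Big)+O(1)=k-(n-2\ell)\frac\kappa{1+\kappa}+O(n^{1/3}).$$

*The middle columns.* Let $Y'$ count the columns $\ell<x\le n-\ell$ whose point lies in the top or bottom strip. It is hypergeometric, with mean $(n-2\ell)\kappa/(1+\kappa)+O(1)$ and variance $O(n^{2/3})$.

For these columns, on $\mathcal G$, (5.2) gives
$$q_1,q_2=\frac b2+O(n^{2/3}),\qquad q_3,q_4=\frac{N-b}2+O(n^{2/3}).$$
So a column contributes equally to $Y$ and $Y'$ unless its point lies within $O(n^{2/3})$ rows of the inner boundary of one of the two strips. This has probability $O(n^{-1/3})$ for each of the $O(n^{2/3})$ columns. Hence $\mathbb E|Y-Y'|=O(n^{1/3})$.

Together these estimates give $\mathbb E|k-Y-\mathbb ES|=O(n^{1/3})=o(\sqrt n)$. Applying (T4) conditionally on $Y$ yields $\mathbb P(S+Y=k)\sim(2\pi\beta n)^{-1/2}$. The complements of $\mathcal G$ and $E$ have probability $o(n^{-1/2})$, so the lemma follows. ∎

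Let $\mathcal B$ be the set of permutations having a point that is a record in two opposite directions. For $n\ge2$, each $\sigma\in\mathcal B$ satisfies $H_\sigma(i,i)=i$ or $H_\sigma(i,n-i)=0$ for some $0<i<n$. By (2.2) and (4.1),
$$\mathbb P_{n,t}(\mathcal B)\le Ce^{-n/C}.$$

Every $\sigma\in\mathcal A_{n,k}$ has $w_t(\sigma)\ge(t+1)^k$. In particular, $(t+1)^k|\mathcal A_{n,k}\cap\mathcal B|\le Ce^{-n/C}Z_n(t)$.

If $\sigma\in\mathcal A_{n,k}\setminus\mathcal B$, its highest, lowest, leftmost and rightmost points are distinct, and each is a record in exactly two directions. Every other external point is a record in exactly one direction. Therefore
$$w_t(\sigma)=(2t+1)^4(t+1)^{k-4}\sim16(t+1)^k.$$
Lemma 8 now gives
$$|\mathcal A_{n,k}|\sim\frac{Z_n(t)}{16\,(t+1)^k\sqrt{2\pi\beta n}}.\tag{5.3}$$
For any set $\mathcal C\subseteq\mathcal A_{n,k}$, it follows that
$$\frac{|\mathcal C|}{|\mathcal A_{n,k}|}\le\frac{Z_n(t)\,\mathbb P_{n,t}(\mathcal C)}{(t+1)^k|\mathcal A_{n,k}|}\le C\sqrt n\,\mathbb P_{n,t}(\mathcal C).$$
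Combined with (1.2), this proves the concentration bound.

For the enumeration, write $4t=\kappa n+a$, where $a=O(1)$. Theorem 3, (4.1) and Stirling's formula give
$$Z_n(t)\sim\frac{(n+4t)!}{(4t)!}\cdot\frac{(4t)!\,t!^4}{(2t)!^4}\sim\Big(1+\frac1\kappa\Big)^{a+1}\frac{\Gamma((1+\kappa)n)}{\Gamma(\kappa n)}\sqrt{\frac{\pi\kappa n}8}.$$
Since $k/(\kappa n)=\log(1+1/\kappa)$, we also have
$$(t+1)^k\sim\Big(\frac{\kappa n}4\Big)^k\Big(1+\frac1\kappa\Big)^{a+4}.$$
Substituting these estimates into (5.3) gives (1.5). ∎

### Proof of Theorem 2(c)

In the permutation $25314$, replace the point 3 by an arbitrary permutation of size $n-k$, and the point 5 by an increasing sequence of length $k-3$. The result has exactly $k$ external points. Hence $|\mathcal A_{n,k}|\ge(n-k)!$.

Conversely, given $\sigma\in\mathcal A_{n,k}$, label each external point by one direction in which it is a record. Points with the same label form a monotone sequence, whose orientation is fixed by the label. So $\sigma$ is determined by its labelled external columns, its labelled external rows, and the pattern $\sigma'\in S_{n-k}$ of its internal points.

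There are at most $\big(4^k\binom nk\big)^2=e^{o(n)}$ choices of labelled rows and columns. Also $\|F_\sigma-F_{\sigma'}\|=O(k/n)$. Fix $\varepsilon>0$. By (T1), for large $n$ at most
$$e^{o(n)}\,e^{-\varepsilon^2n/C}\,(n-k)!$$
elements of $\mathcal A_{n,k}$ satisfy $\|F_\sigma-xy\|>\varepsilon$. This is $o(|\mathcal A_{n,k}|)$. ∎
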